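\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GCD}{\operatorname{GCD}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tors}{{\textup{tors}}}

\begin{document}

\title[Common Divisors without Raynaud's Theorem]
{Common Divisors of Elliptic Divisibility Sequences without Raynaud's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
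Let $K$ be the function field of a curve in characteristic zero, and let
$P_1$ and $P_2$ be independent points on elliptic curves over~$K$ with
constant $j$-invariants. Silverman deduced from Raynaud's theorem that
\[
  \deg\GCD(n_1P_1,n_2P_2)\ \text{is bounded for $n_1,n_2\ge1$,}
\]
and that $\GCD(nP_1,nP_2)=\GCD(P_1,P_2)$ for a set of~$n$ of positive
density. We give a short proof that needs only textbook facts about
curves, chiefly Hasse's bound, the Weil pairing and the Riemann--Hurwitz
formula. The main point is that a suitable lift of Frobenius at one
ordinary prime~$p$ satisfies an explicit quartic equation on all torsion
points, including those of order divisible by~$p$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

The multiples of a point on an algebraic group give rise to a
\emph{divisibility sequence}, that is, a sequence whose $m$th term
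divides its $n$th term whenever $m\mid n$. Sequences coming from
independent points are expected to share few factors. For the
multiplicative group, Bugeaud, Corvaja and Zannier~\cite{BCZ} proved that
$\log\gcd(a^n-1,b^n-1)=o(n)$ for multiplicatively independent integers
$a,b\ge2$. For multiplicatively independent nonconstant polynomials in
characteristic zero, Ailon and Rudnick~\cite{AR} proved that
\[
  \deg\gcd(a^n-1,b^n-1)=O(1).
\]

Silverman~\cite{Sil} took up the same question for elliptic curves.
Let~$k$ be algebraically closed of characteristic zero, and let $E/k(T)$
be given by a Weierstrass equation with coefficients in~$k[T]$. The
denominator of the $x$-coordinate of a nonzero point $P\in E(k(T))$ is
the square of a monic polynomial~$D_P$, and $\{D_{nP}\}_{n\ge1}$ is the
\emph{elliptic divisibility sequence} of a nontorsion point~$P$.

\begin{theorem}[Silverman {\cite[Theorem~3]{Sil}}]
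\label{thm:intro}
Suppose that $j(E)\in k$ and that $P,Q\in E(k(T))$ are independent in
the sense of Definition~\ref{def:independent}. Then the degree of
$\gcd(D_{nP},D_{nQ})$ is bounded, and
\[
  \gcd(D_{nP},D_{nQ})=\gcd(D_P,D_Q)
  \qquad\text{for infinitely many $n\ge1$.}
\]
\end{theorem}

The full form of the result~\cite[Theorem~8]{Sil} allows any base curve,
two elliptic curves and two multipliers, and it gives positive density.
This is the form that we prove, as Theorem~\ref{thm:main}. We do not
consider the separate result of~\cite{Sil} in characteristic~$p$.

The difficulty is to show that a curve of genus at least~$2$ in a product
of two elliptic curves contains only finitely many torsion points. No
proof can avoid this statement, since it follows from the theorem
(Remark~\ref{rem:converse}). Silverman obtains it by quoting Raynaud's
theorem~\cite{Ray}, the former Manin--Mumford conjecture. Ghioca, Hsia
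and Tucker~\cite{GHT} later removed the hypothesis on the $j$-invariants,
using deep theorems of DeMarco and Mavraki and of Masser and Zannier.

Raynaud's theorem now has many proofs. Among the short ones, that of
Baker and Ribet~\cite{BR} rests on Serre's theorem on homotheties, and
that of Pila and Zannier~\cite{PZ} on point counting and on Masser's
bound for the degrees of torsion points. Closest to our argument is the
method of Hrushovski~\cite{Hru}, in the algebraic form given to it by
Pink and Roessler~\cite{PR}. One finds a field automorphism that
satisfies a polynomial equation on torsion points, and then studies the
solutions of that equation. A lift of Frobenius at~$p$ provides such an
equation on the torsion of order prime to~$p$. To reach the remaining
points, Pink and Roessler use a second prime and a hard theorem of Serre.
Roessler~\cite{Roe}, whose proof is the most elementary one known to us,
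instead treats ramified and unramified points separately, using a lemma
of Boxall, a finiteness theorem for formal groups, and passage to the
quotient by a stabilizer. Both papers also need the classification of
the subvarieties of an abelian variety that are invariant under a
suitable isogeny.

Those proofs apply to all abelian varieties. In the case needed here,
two observations let us dispense with all of the auxiliary results just
listed.
\begin{enumerate}
\item
Choose a prime at which both elliptic curves are ordinary, with Frobenius
polynomials $f_1,f_2$ and unit roots $u_1,u_2$. If~$\rho$ is a lift of
Frobenius whose cyclotomic character is~$u_1u_2$, then
$f_1(\rho)f_2(\rho)$ kills \emph{every} torsion point. So the conjugates
$\rho^nx$ of all torsion points~$x$ obey one linear recurrence.
\item
If a curve of genus at least~$2$ contained infinitely many solutions of
the recurrence, it would contain a one-parameter family of them. The
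recurrence forces the degrees of the terms of such a family to be
unbounded, while the Riemann--Hurwitz formula bounds them.
\end{enumerate}

The use of a recurrence is thus due to Hrushovski and to Pink and
Roessler, and the passage from common divisors to torsion points is due
to Ailon and Rudnick and to Silverman. Over fields of characteristic~$p$,
Scanlon~\cite{Sca} also controls all torsion with one lift of Frobenius,
at a place where reduction is injective on torsion. Forcing ordinary
reduction by a congruence on the trace is a familiar device
(cf.~\cite{Ogus}), and the degree bound in~(2) is the usual first step
toward the theorem of de~Franchis. What we have not seen elsewhere is the
choice of~$\rho$ in~(1) and the use of~(2) in place of the classification
of invariant subvarieties. We also shorten Silverman's reduction, which
no longer needs a division into cases or a splitting criterion for
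elliptic surfaces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

This section fixes notation and proves three elementary lemmas. Curves
are irreducible, and a constant map of curves has degree~$0$.

\begin{list}{}{\setlength{\labelwidth}{4em}\setlength{\labelsep}{1em}%
\setlength{\leftmargin}{5em}\setlength{\itemsep}{0pt}}
\item[$k$] the constant field, algebraically closed of characteristic~$0$.
\item[$K$] the field $k(C)$, where $C/k$ is a smooth projective curve.
\item[$\Ecal$] the minimal elliptic surface over~$C$ attached to an
elliptic curve $E/K$, with zero section $\bar O\subset\Ecal$.
\item[$\Dcal_P$] the effective divisor $\sigma_P^*(\bar O)$ on~$C$, where
$\sigma_P:C\to\Ecal$ is the section given by a nonzero point $P\in E(K)$.
\end{list}

The first lemma is standard; compare \cite[Lemma~4]{Sil}.

\begin{lemma}
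\label{lem:mult}
Let $P\in E(K)$ have infinite order and let $\gamma\in C$. There are
integers $r\ge0$ and $e\ge1$ such that for all $n\ge1$,
\[
  \ord_\gamma\Dcal_{nP}=
  \begin{cases} e&\text{if $n\in r\ZZ$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Take a Weierstrass equation that is minimal at~$\gamma$. Then $z=-x/y$ is
a local equation for~$\bar O$, so $\ord_\gamma\Dcal_R$ equals
$\ord_\gamma z(R)>0$ if~$R$ lies in the kernel of reduction at~$\gamma$,
and is zero otherwise. This kernel is a subgroup, so the integers~$n$
for which it contains~$nP$ form a group~$r\ZZ$. For~$R$ in the kernel,
the formal group law gives
\[
  z(mR)\equiv m\,z(R)\pmod{z(R)^2}
\]
in the completed local ring at~$\gamma$ \cite[IV.2.3, VII.2.2]{AEC}.
Every $m\ge1$ is a unit in that ring, so
$\ord_\gamma z(mR)=\ord_\gamma z(R)$. If $r>0$, apply this to $R=rP$.
\end{proof}

Next comes the embedding lemma of Lech and Cassels~\cite{Cas}, with its
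usual proof.

\begin{lemma}
\label{lem:embed}
Let~$L$ be a finitely generated extension of~$\QQ$ and let
$\Sigma\subset L$ be finite. For some prime $p\ge5$ there is an embedding
$L\hookrightarrow\QQ_p$ that maps~$\Sigma$ into~$\ZZ_p$.
\end{lemma}

\begin{proof}
Write $L=\QQ(t,\theta)$, where $t=(t_1,\dots,t_s)$ is a transcendence
basis and the monic minimal polynomial $h(t,X)$ of~$\theta$ lies in
$\ZZ[t,X]$. Let $\delta\in\ZZ[t]$ be a nonzero multiple of the
discriminant of~$h$ such that $\delta\Sigma\subset\ZZ[t,\theta]$, and
pick $c\in\ZZ^s$ with $\delta(c)\ne0$. A nonconstant integer polynomial
has a root modulo infinitely many primes, so $h(c,X)$ has a root modulo
some $p\nmid6\delta(c)$. This root is simple. The sets $c_j+p\ZZ_p$ are
uncountable, so we can choose algebraically independent
$t_j'\in c_j+p\ZZ_p$. Hensel's lemma gives a root $\theta'\in\ZZ_p$ of
$h(t',X)$. The embedding $(t,\theta)\mapsto(t',\theta')$ sends~$\delta$
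to a unit, and hence sends~$\Sigma$ into~$\ZZ_p$.
\end{proof}

Call a monic polynomial $f=X^d+c_{d-1}X^{d-1}+\dots+c_0\in\ZZ[X]$
\emph{expanding} if all of its complex roots have absolute value greater
than~$1$. A sequence $(x_n)_{n\ge0}$ in an abelian group is an
\emph{$f$-sequence} if
\[
  x_{n+d}+c_{d-1}x_{n+d-1}+\dots+c_0x_n=0
  \qquad\text{for all $n\ge0$.}
\]

\begin{lemma}
\label{lem:growth}
Let $Y/k$ be a smooth projective curve, let $B/k$ be an elliptic curve,
and let~$f$ be expanding. If $(v_n)$ is an $f$-sequence of morphisms
$Y\to B$ of bounded degree, then every~$v_n$ is constant.
\end{lemma}

\begin{proof}
The function $x(R)-x(R')$ on $B\times B$ has divisor
\[
  \{R+R'=O\}+\{R-R'=O\}-2\{R=O\}-2\{R'=O\}.
\]
Pulling back this relation between divisor classes by $(v,w):Y\to B^2$
gives the parallelogram law
\[
  \deg(v+w)+\deg(v-w)=2\deg v+2\deg w.
\]
Hence $\langle v,w\rangle=\deg(v+w)-\deg v-\deg w$ is biadditive, with
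$\langle v,v\rangle=2\deg v$ and $|\langle v,w\rangle|\le\deg v+\deg w$.

Fix~$m$. The numbers $b_n=\langle v_n,v_m\rangle$ form a bounded
$f$-sequence. The vectors $\mathbf b_n=(b_n,\dots,b_{n+d-1})$ therefore
satisfy $\mathbf b_m=M^{-j}\mathbf b_{m+j}$, where~$M$ is the companion
matrix of~$f$. Since~$f$ is expanding, $M^{-j}\to0$ as $j\to\infty$. Thus
$\mathbf b_m=0$, and so $2\deg v_m=b_m=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Torsion Points on a Product of Two Elliptic Curves}
\label{sec:torsion}

We first construct the automorphism described in the introduction.

\begin{proposition}
\label{prop:galois}
Let $B_1$ and $B_2$ be elliptic curves over a finitely generated
extension~$L$ of~$\QQ$. There are an element $\rho\in\Gal(\bar L/L)$ and
an expanding polynomial~$f$ of degree~$4$ such that $f(\rho)$ kills every
torsion point of $B_1(\bar L)$ and of $B_2(\bar L)$.
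\end{proposition}

\begin{proof}
\emph{The prime.}
After a finite extension of~$L$, we may assume that all points
of~$B_1[3]$ and~$B_2[3]$ are rational. Fix Weierstrass equations, and
apply Lemma~\ref{lem:embed} to their coefficients and the inverses of
their discriminants. We may then suppose that $L\subset\QQ_p$ and
$\bar L\subset\bar\QQ_p$, where $p\ge5$ and each~$B_i$ has good reduction
$\tilde B_i/\FF_p$. By Hasse's theorem \cite[V.2.3.1]{AEC}, the Frobenius
endomorphism of~$\tilde B_i$ satisfies its characteristic polynomial
\[
  f_i(X)=X^2-a_iX+p\in\ZZ[X],
\]
whose complex roots have absolute value~$\sqrt p$. We take $f=f_1f_2$.

Frobenius acts trivially on~$\tilde B_i[3]$, so its trace~$a_i$ is
congruent to~$2$ modulo~$3$. Hence $0<|a_i|\le2\sqrt p<p$, and
$p\nmid a_i$. This means that~$\tilde B_i$ is ordinary, so its Tate
module $T_p\tilde B_i$ is isomorphic to~$\ZZ_p$ \cite[V.3, V.4]{AEC}.
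Frobenius acts on this module as multiplication by a unit
$u_i\in\ZZ_p^*$, and $f_i(u_i)=0$.

\emph{The automorphism.}
Let $\chi:\Gal(\bar\QQ_p/\QQ_p)\to\ZZ_p^*$ be the cyclotomic character.
The extension $\QQ_p(\mu_{p^\infty})/\QQ_p$ is totally ramified with
group~$\ZZ_p^*$, so~$\chi$ maps the inertia group onto~$\ZZ_p^*$. We can
therefore choose $\rho\in\Gal(\bar\QQ_p/\QQ_p)$ that induces the $p$th
power map on~$\bar\FF_p$ and satisfies
\[
  \chi(\rho)=u_1u_2.
\]
It fixes~$L$, so it restricts to an element of $\Gal(\bar L/L)$.

\emph{Torsion of order prime to~$p$.}
On these points reduction is injective \cite[VII.3.1]{AEC} and
carries~$\rho$ to Frobenius. So they are killed by~$f_i(\rho)$, and hence
by~$f(\rho)$.

\emph{Torsion of $p$-power order.}
Reduction maps $B_i[p^m]$ onto $\tilde B_i[p^m]$. Indeed, the
$x$-coordinates of the nonzero points of these two groups are the roots
of a division polynomial in~$\ZZ_p[x]$ and the roots of its nonzero
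reduction, and every root of the reduction lifts. Passing to the limit,
we see that $T_pB_i\cong\ZZ_p^2$ has the quotient $T_p\tilde B_i$, on
which~$\rho$ acts by~$u_i$. By the Weil pairing \cite[III.8]{AEC}, the
determinant of~$\rho$ on $T_pB_i$ is $\chi(\rho)=u_1u_2$. So for both
values of~$i$, the characteristic polynomial of~$\rho$ on~$T_pB_i$ is
\[
  (X-u_1)(X-u_2).
\]
This divides $f_1f_2$ in~$\ZZ_p[X]$. By the Cayley--Hamilton theorem,
$f(\rho)$ kills~$T_pB_i$, and therefore kills its quotients~$B_i[p^m]$.

Every torsion point is a sum of points of the two kinds just considered,
so the proof is complete.
\end{proof}

We deduce the case of Raynaud's theorem that we need.

\begin{proposition}
\label{prop:finite}
Let $A=B_1\times B_2$ be a product of elliptic curves over~$k$, and let
$V\subset A$ be a closed curve whose normalization~$W$ has genus at
least~$2$. Then $V\cap A_\tors$ is finite.
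\end{proposition}

\begin{proof}
Choose a finitely generated field $L\subset k$ over which $B_1$, $B_2$
and~$V$ are defined, and take~$\rho$ and~$f$ from
Proposition~\ref{prop:galois}. Let $(\lambda_n)$ be the $f$-sequence of
morphisms $A^4\to A$ that begins with the four projections
$\lambda_0,\dots,\lambda_3$, and consider the Zariski closed set
\[
  Z=\bigcap_{n\ge0}\lambda_n^{-1}(V)\subset A^4.
\]
A point $x\in V\cap A_\tors$ is defined over~$\bar L$, and $(\rho^nx)$ is
an $f$-sequence all of whose terms lie on~$V$. Hence
$(x,\rho x,\rho^2x,\rho^3x)\in Z$, and it suffices to show that~$Z$ is
finite.

If it is not, then it contains a curve, so there are a smooth projective
curve~$Y$ and a nonconstant morphism $\iota:Y\to Z$. Each map
$\lambda_n\circ\iota:Y\to V$ lifts to a map $Y\to W$, say of
degree~$d_n$. When $d_n>0$, the Riemann--Hurwitz formula gives
\[
  2g(Y)-2\ge d_n\bigl(2g(W)-2\bigr)\ge2d_n.
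\]
So for $i=1,2$, the maps $\pr_i\circ\lambda_n\circ\iota:Y\to B_i$ form an
$f$-sequence whose degrees $d_n\deg(W\to B_i)$ are bounded. By
Lemma~\ref{lem:growth} they are all constant. For $0\le n\le3$ these
maps are the coordinates of~$\iota$, so~$\iota$ is constant, a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Common Divisors on Elliptic Curves with Constant $j$-Invariant}
\label{sec:main}

Let $E_1/K$ and $E_2/K$ be elliptic curves, and let $P_i\in E_i(K)$ be
nonzero points. We use the following notions from~\cite{Sil}.

\begin{definition}
The \emph{greatest common divisor} of~$P_1$ and~$P_2$ is
\[
  \GCD(P_1,P_2)=\sum_{\gamma\in C}
  \min\bigl\{\ord_\gamma\Dcal_{P_1},\ord_\gamma\Dcal_{P_2}\bigr\}\,(\gamma).
\]
\end{definition}

\begin{definition}
\label{def:independent}
The points~$P_1$ and~$P_2$ are \emph{$K$-independent} if both have
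infinite order and the only $K$-homomorphisms $F:E_1\to E_1$ and
$G:E_2\to E_1$ with $F(P_1)=G(P_2)$ are $F=0$ and $G=0$.
\end{definition}

\begin{theorem}[Silverman {\cite[Theorem~8]{Sil}}]
\label{thm:main}
Suppose that $j(E_1),j(E_2)\in k$ and that~$P_1$ and~$P_2$ are
$K$-independent.
\begin{enumerate}
\item[\upshape(a)]
The degree of $\GCD(n_1P_1,n_2P_2)$ is bounded independently of
$n_1,n_2\ge1$.
\item[\upshape(b)]
The integers $n\ge1$ with $\GCD(nP_1,nP_2)=\GCD(P_1,P_2)$ form a set of
positive density.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r_i(\gamma)$ and $e_i(\gamma)$ be the integers attached to~$P_i$
and~$\gamma$ by Lemma~\ref{lem:mult}, and let~$S$ be the set of
$\gamma\in C$ at which~$r_1$ and~$r_2$ are both positive. Then
\begin{equation}
\label{eq:gcd}
  \GCD(n_1P_1,n_2P_2)=
  \sum_{\substack{\gamma\in S\\ r_1(\gamma)\mid n_1,\ r_2(\gamma)\mid n_2}}
  \min\bigl\{e_1(\gamma),e_2(\gamma)\bigr\}\,(\gamma).
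\end{equation}
If~$S$ is finite, then~(a) is immediate. Moreover, $\GCD(nP_1,nP_2)$ is
then a periodic function of~$n$. The set in~(b) is therefore a union of
residue classes, and it contains~$1$, so it has positive density.

Suppose then that~$S$ is infinite. Since the $j$-invariants are constant,
there is a finite Galois extension $K'=k(C')$ of~$K$ over which
each~$E_i$ is isomorphic to an elliptic curve~$B_i$ defined over~$k$.
The point~$P_i$ becomes a morphism $\tau_i:C'\to B_i$. The isomorphisms
are changes of Weierstrass coordinates, so they specialize to
isomorphisms of smooth fibers at all but finitely many points of~$C'$.
Consequently
\[
  \tau=(\tau_1,\tau_2):C'\longrightarrow B_1\times B_2
\]
takes torsion values at all but finitely many of the points above~$S$.
It is not constant, since otherwise~$P_1$ would be torsion. So its image
is a curve~$V$ with infinitely many torsion points.

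Let $\nu:W\to V$ be the normalization, and write $\tau=\nu\circ\psi$. The
genus of~$W$ is at most~$1$ by Proposition~\ref{prop:finite}, and it is
not~$0$ because~$W$ covers one of the~$B_i$. Make~$W$ an elliptic curve
by choosing as origin a point whose image is torsion, say of order~$N$.
The maps $\pi_i=[N]\circ\pr_i\circ\nu:W\to B_i$ preserve origins, so they
are homomorphisms, and $N\tau_i=\pi_i\circ\psi$. As~$P_2$ has infinite
order, $\pi_2$ is nonzero. Let~$d$ be its degree and~$\hat\pi_2$ its dual
isogeny. Then
\[
  \pi_1\circ\hat\pi_2\circ(N\tau_2)=\pi_1\circ[d]\circ\psi=dN\tau_1.
\]
In other words, $G(P_2)=dNP_1$ for some homomorphism $G:E_2\to E_1$
defined over~$K'$. Both points are rational over~$K$, so adding the
conjugates of this relation gives
\[
  \Bigl(\sum_{s\in\Gal(K'/K)}G^s\Bigr)(P_2)=[K':K]\,dN\,P_1.
\]
The homomorphism on the left is defined over~$K$, and the integer on the
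right is nonzero. This contradicts $K$-independence, so~$S$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $C=\PP^1$, $E_1=E_2=E$ and $(P_1,P_2)=(P,Q)$. At each $\gamma\in k$
where the given equation is minimal, we have
$\ord_\gamma D_R=\ord_\gamma\Dcal_R$. At the finitely many other
$\gamma\in k$, the formal group argument of Lemma~\ref{lem:mult} applies
to the given equation and yields the same conclusion for
$\ord_\gamma D_{nP}$ and $\ord_\gamma D_{nQ}$. So the divisor of zeros of
$\gcd(D_{nP},D_{nQ})$ is given by a formula of the shape~\eqref{eq:gcd},
with a finite index set. It is thus periodic in~$n$, and both assertions
follow.
\end{proof}

\begin{remark}
\label{rem:converse}
Conversely, Theorem~\ref{thm:main}(a) implies
Proposition~\ref{prop:finite}. Take $C=W$, and let $P_i\in B_i(K)$ be the
two coordinate maps. They are independent, since otherwise~$V$ would lie
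in the kernel of a nonzero homomorphism from~$A$ to an elliptic curve,
and so would have genus~$1$. Any finite set of points of~$W$ above
$V\cap A_\tors$ lies in the support of a single divisor
$\GCD(nP_1,nP_2)$, so its size is bounded by~(a).
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
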